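\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\oa}{\overline{\mathbf a}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted gradient estimates by the energy method]{Global weighted gradient estimates for parabolic operators by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 35K20, 35R05; Secondary: 35B45, 35B65, 35K40, 42B25}

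\keywords{Parabolic equation; Gradient estimates; Muckenhoupt weight; Partially BMO coefficients; Reifenberg flat domain; Hardy inequality}

\begin{abstract}
We give a short proof of the theorem of Byun, Palagachev and Softova on weighted $L^p$ bounds for the spatial gradient of solutions to divergence form parabolic equations with partially BMO coefficients in Reifenberg flat domains. The equation is used only through $L^2$ energy estimates, and a single comparison problem is solved. No higher integrability of the gradient, compactness argument or unweighted $L^p$-theory is needed. The proof also applies to systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The purpose of this note is to derive the \textit{weighted Calder\'on--Zygmund estimate} of \textsc{Byun, Palagachev} and \textsc{Softova}~\cite{BPS} directly from the energy inequality.

Given a bounded domain $\Omega\subset\R^n$, $n\ge2$, put $Q=\Omega\times(0,T]$ and let $\partial_PQ$ be its parabolic boundary. We study the problem
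\begin{equation}\label{DP}
\begin{cases}
u_t=\Div(\ba Du+\bF)&\text{in }Q,\\
u=0&\text{on }\partial_PQ.
\end{cases}
\end{equation}
The matrix $\ba=\{a^{\alpha\beta}(x,t)\}$ is measurable, need not be symmetric, and satisfies
\begin{equation}\label{ell}
|a^{\alpha\beta}|\le L,\qquad \ba\xi\cdot\xi\ge\nu|\xi|^2\quad\text{for all }\xi\in\R^n,
\end{equation}
almost everywhere in $\R^{n+1}$, with $L,\nu>0$. For $\bF\in L^2(Q)$ there is exactly one weak solution $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$, and
\begin{equation}\label{L2}
\nu\|Du\|_{L^2(Q)}\le\|\bF\|_{L^2(Q)}.
\end{equation}
The main theorem of \cite{BPS} extends this to
\begin{equation}\label{goal}
\int_Q|Du|^p\,\omega\,dxdt\le c\int_Q|\bF|^p\,\omega\,dxdt,\qquad p>2,\quad\omega\in A_{p/2}.
\end{equation}
It assumes that, at every small scale, $\ba$ is close in the mean to a matrix $\oa(x_1)$ depending on one space variable, and $\partial\Omega$ is close to a hyperplane $\{x_1=0\}$.

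The unweighted estimate is due to \textsc{Byun, Palagachev} and \textsc{Wang}~\cite{BPW} and to \textsc{Dong} and \textsc{Kim}~\cite{DK2}, and the proof in \cite{BPS} quotes its central approximation lemma from those papers. Lemmas of this kind compare $u$ with a solution $v$ of the equation with coefficients $\oa$ in a flat domain. The difficulty is that $|Du|^2$ might concentrate on the small set where the coefficients, or the domains, differ. It is usually met by a compactness argument, as in \textsc{Byun} and \textsc{Wang}~\cite{BW}, or by a reverse H\"older inequality for the gradient up to the rough boundary; \textsc{Byun} and \textsc{Palagachev}~\cite[Section~4]{BP} carry out the latter in the elliptic case, through three auxiliary problems. Later \textsc{Dong} and \textsc{Kim}~\cite{DK3} obtained estimates more general than \eqref{goal}, with $A_p$ weights and mixed norms, from the unweighted $L^p$-solvability and a generalized Fefferman--Stein theorem. The unweighted theory is also the starting point of \textsc{Nguyen}~\cite{Ng}, who treats small BMO coefficients in Lipschitz domains. See \textsc{Saari, Wang} and \textsc{Wei}~\cite{SWW} for sparse bounds in the elliptic case and \textsc{Dong}~\cite{D} for a survey.

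We dispose of the concentration problem by two elementary observations. The first concerns the coefficients. The difference of the two fluxes satisfies
\begin{equation}\label{min}
(\ba Du-\oa Dv)\cdot Dw\ge\nu|Dw|^2-|\ba-\oa|\,\min\{|Du|,|Dv|\}\,|Dw|,\qquad w=u-v,
\end{equation}
so at each point we may use \textit{whichever gradient is better}. Now $Dv$ is bounded except in a thin shell at the edge of the comparison cylinder, and by the pigeonhole principle the cylinder can be chosen so that $Du$ has little energy in that shell. The second observation concerns the boundary. If $\theta(x_1)$ is a \textit{logarithmic} cut-off, with $|\theta'|\le\eps/x_1$, then by Hardy's inequality $\theta u$ solves the same equation in a flat half cylinder up to an error of order $\eps$ in $L^2$. Moreover $D(u-\theta u)$ is of order $\eps$. No further comparison problem is needed at the boundary.

The simplification lies in these two steps, Lemmas~\ref{flat} and~\ref{rough}, whose proofs we have not seen elsewhere. Their ingredients have a history. Selecting one good shell out of many is the slicing device of \textsc{De~Giorgi}~\cite{DG}, and logarithmic cut-offs are classical in potential theory. A cut-off in $x_1$ was combined with Hardy's inequality at a Reifenberg boundary in \cite{DK2}; in that method the error is made small by H\"older's inequality and a higher norm of $Du$. The remaining steps are known and are proved here for completeness. Lemma~\ref{lip}, the gradient bound for laminates, goes back to \textsc{Chipot, Kinderlehrer} and \textsc{Vergara-Caffarelli}~\cite{CKV} and \textsc{Li} and \textsc{Nirenberg}~\cite{LN}. We follow \textsc{Dong} and \textsc{Kim}~\cite[Section~3]{DK1}, except that $v_t$ is estimated without their iteration. The final level set argument is that of \textsc{Caffarelli} and \textsc{Peral}~\cite{CP}, used with weights by \textsc{Shen}~\cite{Sh}, by \textsc{Mengesha} and \textsc{Phuc}~\cite{MP} and in \cite{BPS}.

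Section~\ref{sec2} lists the standard facts on weights that we use. The theorem is stated in Section~\ref{sec3} and proved in Section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} record the Morrey estimate and the case of systems. Unless other dependence is indicated, $c$ stands for positive constants determined by $n$, $L$ and $\nu$.

\section{Muckenhoupt weights in the parabolic metric}\label{sec2}

We write $z=(x,t)$ and $x=(x_1,x')$. As in \cite{BPS}, we use the metric $\rho(z-z')$ of \textsc{Fabes} and \textsc{Rivi\`ere}~\cite{FR}, whose balls are the ellipsoids
$$
\E_r(x,t)=\big\{(y,\tau)\colon r^{-2}|x-y|^2+r^{-4}|t-\tau|^2<1\big\},\qquad|\E_r|=c(n)r^{n+2}.
$$
By the Vitali lemma, any family of such balls with bounded radii has a countable disjoint subfamily $\{\E_{r_i}(z_i)\}$ such that the balls $\E_{5r_i}(z_i)$ cover the union of the family. The maximal function
$$
\M f(z)=\sup_{r>0}\frac1{|\E_r|}\int_{\E_r(z)}|f|
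$$
is lower semicontinuous and satisfies
\begin{equation}\label{weak}
|\{\M f>\lambda\}|\le c(n)\lambda^{-1}\|f\|_{L^1(\R^{n+1})},\qquad\lambda>0.
\end{equation}

Let $1<q<\infty$. A positive function $\omega\in L^1_{\rm loc}(\R^{n+1})$ is an \textit{$A_q$ weight} if
$$
[\omega]_q=\sup_{\E}\Big(\frac1{|\E|}\int_\E\omega\Big)\Big(\frac1{|\E|}\int_\E\omega^{-\frac1{q-1}}\Big)^{q-1}<\infty,
$$
where $\E$ runs over all balls. We put $\omega(A)=\int_A\omega$ and $\|f\|^q_{L^q_\omega}=\int|f|^q\omega$. The following properties are classical; see \textsc{Muckenhoupt}~\cite{Mu}, \textsc{Stein}~\cite[Chapter~V]{St} and, for general metrics, \textsc{Calder\'on}~\cite{Ca}.

\begin{lem}\label{weights}
If $\omega\in A_q$, there are $c,\sigma>0$, depending only on $n$, $q$ and an upper bound for $[\omega]_q$, such that
\begin{equation}\label{muck}
\|\M f\|_{L^q_\omega(\R^{n+1})}\le c\|f\|_{L^q_\omega(\R^{n+1})}
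\end{equation}
for all $f$, and
\begin{equation}\label{Ainf}
\omega(\E_{5r}(z))\le c\,\omega(\E_r(z)),\qquad
\omega(A)\le c\Big(\frac{|A|}{|\E_r|}\Big)^{\sigma}\omega(\E_r(z))
\end{equation}
for all balls $\E_r(z)$ and all measurable sets $A\subset\E_r(z)$.
\end{lem}

\section{Hypotheses and main theorem}\label{sec3}

Set $\C'_r=\{|x_1|<r,\ |x'|<r\}$ and $\C_r=\C'_r\times(-r^2,r^2)$. Let $\oa_r(x_1)$ be the mean of $\ba(x_1,\cdot,\cdot)$ over $\{|x'|<r,\ |t|<r^2\}$, and put
$$
\Theta(r)=\frac1{|\C_r|}\int_{\C_r}|\ba(x,t)-\oa_r(x_1)|^2\,dxdt.
$$
Changes of coordinates are rigid motions in $x$ and translations in $t$.

\begin{defn}\label{def}
The pair $(\ba,\Omega)$ is \textit{$(\delta,R)$-vanishing of codimension $1$} if the following holds for all $(y,\tau)\in Q$ and $0<r\le R/3$.
\begin{itemize}
\item[(i)] If $\dist(y,\partial\Omega)>\sqrt2r$, then $\Theta(r)\le\delta^2$ in some coordinates with origin $(y,\tau)$.
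\item[(ii)] If $\dist(y,\partial\Omega)\le\sqrt2r$, then there are a point $x_0\in\partial\Omega$ nearest to $y$ and coordinates with origin $(x_0,\tau)$ in which $\Theta(3r)\le\delta^2$ and
\begin{equation}\label{reif}
\C'_{3r}\cap\{x_1>3r\delta\}\subset\C'_{3r}\cap\Omega\subset\{x_1>-3r\delta\}.
\end{equation}
\end{itemize}
\end{defn}

\begin{rem}
This is \cite[Definition~3.1]{BPS}. The first set in \eqref{reif} is printed there intersected with $\Omega$. That is a misprint: the condition is described and used there as Reifenberg flatness, and it appears in the above form in \cite[Definition~2.1]{BP}. In \cite{BPS} the sections of $\C_r$ may also be taken to be the ellipsoids $\{\rho(x',t)<r\}$. Our proof covers this variant, since it uses only the part $\{|x'|<3r/4,\ |t|<(3r/4)^2\}$ of each section, which lies in the ellipsoid.
\end{rem}

For $\omega\in A_{p/2}$, H\"older's inequality gives $L^p_\omega(Q)\subset L^2(Q)$, so the weak solution in the next statement exists. Let $d$ be the diameter of $Q$ in the metric $\rho$.

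\begin{thm}[Byun, Palagachev and Softova]\label{main}
Assume \eqref{ell}, and let $2<p<\infty$ and $\omega\in A_{p/2}$. There are $\delta,c>0$, depending only on $n$, $L$, $\nu$, $p$ and an upper bound for $[\omega]_{p/2}$, with the following property. If $(\ba,\Omega)$ is $(\delta,R)$-vanishing of codimension $1$ and $\bF\in L^p_\omega(Q)$, then the weak solution of \eqref{DP} has $Du\in L^p_\omega(Q)$, and
$$
\|Du\|_{L^p_\omega(Q)}\le c\,(1+d/R)^{\frac{n+2}2}\,\|\bF\|_{L^p_\omega(Q)}.
$$
\end{thm}

In \cite{BPS} the scale is normalized to $R=1$, and both constants are allowed to depend on $Q$.

\section{Proof of the gradient estimate}\label{sec4}

We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and $b_+=\max\{b,0\}$. From \eqref{ell} we retain only
\begin{equation}\label{ell2}
|\ba|\le nL,\qquad\ba\xi\cdot\xi\ge\nu|\xi|^2,
\end{equation}
where $|\ba|$ is the Euclidean norm. These conditions are preserved by rotation and by averaging. Throughout, $\oa=\oa(x_1)$ is a measurable matrix that also satisfies \eqref{ell2}.

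Let $G=U\times I$, where $U\subset\R^n$ is bounded and open and $I=(t_0,t_1)$. We use two facts from the $L^2$-theory (see \textsc{Lions} and \textsc{Magenes}~\cite[Chapter~3]{LM}). Problem \eqref{DP} is solvable in $G$ for every $\bF\in L^2(G)$, and
\begin{equation}\label{energy}
\int_I\langle w_t,w\rangle\,dt\ge0
\end{equation}
whenever $w\in L^2(I;H^1_0(U))$, $w_t\in L^2(I;H^{-1}(U))$ and $w(\cdot,t_0)=0$.

Suppose that $u\in L^2(I;H^1(U))$ satisfies $u_t=\Div(\ba Du+\bF)$ in $G$. Let $\eta$ be a Lipschitz function vanishing near $t=t_0$ and such that $\eta u\in L^2(I;H^1_0(U))$. For $w=\eta u$, \eqref{energy} reads $\int_G(\ba Du+\bF)\cdot D(\eta^2u)\le\int_G\eta\eta_tu^2$, and Young's inequality gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\|D(\eta u)\|_G^2\le c\int_G\big(|D\eta|^2+|\eta\eta_t|\big)u^2+c\|\eta\bF\|_G^2.
\end{equation}

The local estimates are made in the backward cylinders
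$$
K_s=\C'_s\times(-s^2,0),\qquad K_s^+=K_s\cap\{x_1>0\}.
$$
A \textit{cut-off for $K_s\subset K_S$} is a smooth function $0\le\zeta\le1$ on $K_S$ that equals $1$ on $K_s$ and vanishes near the bottom and the lateral boundary of $K_S$. In the first two lemmas, either $G_s=K_s$ for all $s$, or $G_s=K_s^+$ for all $s$. A \textit{solution in $G_s$} is a distributional solution that lies in $L^2(G_s)$ together with its spatial gradient and, in the second case, has zero trace on $\{x_1=0\}$.

\begin{lem}\label{lip}
Let $2\le s<S\le3$ and let $v$ be a solution of $v_t=\Div(\oa Dv)$ in $G_S$. Then
$$
\|Dv\|_{L^\infty(G_s)}\le c\|Dv\|_{G_S},\qquad c=c(n,L,\nu,S-s).
$$
\end{lem}

\begin{proof}
Let $\partial$ denote any of the derivatives $D_2,\dots,D_n,\partial_t$. The equation and the boundary condition are invariant under translations in $(x',t)$. After replacing $S$ by $(s+S)/2$ and mollifying in $(x',t)$ with a kernel that involves only earlier times, we may assume that all derivatives $\partial^\gamma v$ are solutions in $G_S$.

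Let $s\le r<r'\le S$ and let $\zeta$ be a cut-off for $K_r\subset K_{r'}$. In this paragraph norms are taken over $G_{r'}$ unless indicated, and $c$ depends also on $r'-r$. Inequality \eqref{cacc} for $\partial v$, with $\eta=\zeta^2$, gives
$$
\|D(\zeta^2\partial v)\|\le c\|\zeta\partial v\|.
$$
The right-hand side is at most $c\|Dv\|$. This is clear when $\partial$ is a space derivative. For $\partial=\partial_t$ it follows by testing the equation for $v$ with $\zeta^2v_t$:
$$
\|\zeta v_t\|^2\le c\|Dv\|\,\|D(\zeta^2v_t)\|\le c\|Dv\|\,\|\zeta v_t\|.
$$
Hence $\|\partial v\|_{G_r}+\|D\partial v\|_{G_r}\le c\|Dv\|_{G_{r'}}$. Applying this $n+1$ times, with equally spaced radii, we obtain
\begin{equation}\label{tang}
\|\partial^\gamma v\|_{G_s}+\|D\partial^\gamma v\|_{G_s}\le c\|Dv\|_{G_S},\qquad1\le|\gamma|\le n+1.
\end{equation}

Put $V=\big((\oa Dv)_1,D_2v,\dots,D_nv\big)$. Since $\overline a^{11}\ge\nu$, we have $|Dv|\le c|V|$. By the equation,
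$$
D_1V_1=v_t-\sum_{\alpha\ge2}(\oa DD_\alpha v)_\alpha,\qquad\text{while}\qquad D_1V_\alpha=D_1D_\alpha v\quad(\alpha\ge2).
$$
Thus \eqref{tang} bounds $\partial^\gamma V$ and $D_1\partial^\gamma V$ in $L^2(G_s)$ for $|\gamma|\le n$. The Sobolev embedding, first in the variable $x_1$ and then in the $n$ variables $(x',t)$, yields
\[
\|V\|_{L^\infty(G_s)}\le c\sum_{|\gamma|\le n}\big(\|\partial^\gamma V\|_{G_s}+\|D_1\partial^\gamma V\|_{G_s}\big)\le c\|Dv\|_{G_S}.\qedhere
\]
\end{proof}

When $\ba$ is only close to $\oa$, the gradient is bounded up to a small error in $L^2$.

\begin{lem}\label{flat}
There is $N=N(n,L,\nu)$, and for each $\eps\in(0,1)$ there is $\delta=\delta(\eps,n,L,\nu)>0$, with the following property. If $u$ is a solution of $u_t=\Div(\ba Du+\bF)$ in $G_3$ and
$$
\|Du\|_{G_3}\le1,\qquad\|\bF\|_{G_3}\le\eps,\qquad\|\ba-\oa\|_{G_3}\le\delta,
$$
then $\|(|Du|-N)_+\|_{G_2}\le c\eps$.
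\end{lem}

\begin{proof}
Divide $[5/2,3]$ into $\lceil\eps^{-2}\rceil$ intervals of equal length. The corresponding shells are disjoint, so one of the intervals, say $[s,S]$, satisfies
\begin{equation}\label{shell}
\|Du\|_{G_S\setminus G_s}\le\eps.
\end{equation}
Let $w$ vanish on $\partial_PG_S$ and solve
$$
w_t=\Div(X+\bF)\quad\text{in }G_S,\qquad X=\oa Dw+(\ba-\oa)Du.
$$
Then $v=u-w$ is a solution of $v_t=\Div(\oa Dv)$ in $G_S$, and we also have
$$
X=\ba Dw+(\ba-\oa)Dv.
$$
Each expression for $X$ gives a lower bound for $X\cdot Dw$, and the better of the two is \eqref{min}. Since $\int_{G_S}(X+\bF)\cdot Dw\le0$ by \eqref{energy}, it follows that
\begin{equation}\label{comp}
\nu\|Dw\|_{G_S}\le\big\|\,|\ba-\oa|\min\{|Du|,|Dv|\}\big\|_{G_S}+\eps.
\end{equation}
In particular $\|Dw\|_{G_S}\le c$, and so $\|Dv\|_{G_S}\le c$. Now $S-2\ge1/2$, and $S-s$ depends only on $\eps$. Lemma~\ref{lip} therefore gives
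$$
|Dv|\le N\quad\text{in }G_2,\qquad|Dv|\le c_\eps\quad\text{in }G_s,
$$
with $N=N(n,L,\nu)$ and $c_\eps=c_\eps(n,L,\nu)$. In \eqref{comp} we bound the minimum by $|Dv|$ in $G_s$ and by $|Du|$ in the shell. By \eqref{shell},
$$
\nu\|Dw\|_{G_S}\le c_\eps\delta+2nL\eps+\eps.
$$
Choose $\delta=\eps/c_\eps$ and note that $(|Du|-N)_+\le|Dw|$ in $G_2$.
\end{proof}

The rough boundary reduces to the flat one.

\begin{lem}\label{rough}
There is $N=N(n,L,\nu)$, and for each $\eps\in(0,1)$ there is $\delta=\delta(\eps,n,L,\nu)>0$, with the following property. Suppose that
\begin{equation}\label{sand}
\C'_3\cap\{x_1>\delta\}\subset\C'_3\cap\Omega\subset\{x_1>0\}.
\end{equation}
Let $u\in L^2(-9,0;H^1_0(\Omega))$ satisfy $u_t=\Div(\ba Du+\bF)$ in $\Omega\times(-9,0)$, and extend $u$ and $\bF$ by zero for $x\notin\Omega$. If
$$
\|Du\|_{K_3}\le1,\qquad\|\bF\|_{K_3}\le\eps,\qquad\|\ba-\oa\|_{K_3}\le\delta,
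$$
then $\|(|Du|-N)_+\|_{K_2}\le c\eps$.
\end{lem}

\begin{proof}
Take $\delta$ smaller than $\eps e^{-1/\eps}$ and than the number given by Lemma~\ref{flat}. Define the Lipschitz function
$$
\theta(x_1)=
\begin{cases}
0,&x_1\le\eps e^{-1/\eps},\\
1+\eps\log(x_1/\eps),&\eps e^{-1/\eps}\le x_1\le\eps,\\
1,&x_1\ge\eps.
\end{cases}
$$
For $x_1>0$, both $\theta'$ and $1-\theta$ lie between $0$ and $\eps/x_1$. Hardy's inequality $\int_0^3(\varphi/x_1)^2dx_1\le4\int_0^3(D_1\varphi)^2dx_1$ therefore gives
\begin{equation}\label{hardy}
\|\theta'\varphi\|_{K_3^+}+\|(1-\theta)\varphi\|_{K_3^+}\le4\eps\|D\varphi\|_{K_3^+}
\end{equation}
for every $\varphi$ with zero trace on $\{x_1=0\}$. By \eqref{sand}, $u$ vanishes in $K_3\setminus K_3^+$, so this applies to $\varphi=u$.

First, $(1-\theta)u$ has small energy. Let $\zeta$ be a cut-off for $K_2\subset K_3$, extended by zero, and use \eqref{cacc} in $\Omega\times(-9,0)$ with $\eta=(1-\theta)\zeta$. We have $|D\eta|^2+|\eta\eta_t|\le c\,|\theta'|^2+c\,(1-\theta)^2$, so \eqref{hardy} gives
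\begin{equation}\label{strip}
\|D((1-\theta)u)\|_{K_2}\le c\eps.
\end{equation}

Second, $\theta u$ solves an equation in the whole half cylinder. Indeed, if $\varphi\in C_0^\infty(K_3^+)$, then $\theta\varphi$ has compact support in $\Omega\times(-9,0)$ by \eqref{sand}. Testing with $\theta\varphi$ shows that
$$
(\theta u)_t=\Div\big(\ba D(\theta u)+\theta\bF-u\,\ba D\theta\big)-D\theta\cdot(\ba Du+\bF)\quad\text{in }K_3^+.
$$
By \eqref{hardy}, the integral of the last term against $\varphi$ is at most $c\eps\|D\varphi\|_{K_3^+}$ in absolute value. By the Riesz representation theorem, that term is the divergence of a field of $L^2(K_3^+)$-norm at most $c\eps$. Also $\|uD\theta\|_{K_3^+}\le4\eps$. Hence $\theta u$ is a solution in $K_3^+$ of
$$
(\theta u)_t=\Div\big(\ba D(\theta u)+\widetilde\bF\big),\qquad\|D(\theta u)\|_{K_3^+}\le c_0,\quad\|\widetilde\bF\|_{K_3^+}\le c_0\eps,
$$
where $c_0=c_0(n,L,\nu)$. Apply Lemma~\ref{flat} to $\theta u/c_0$ and add \eqref{strip}. This proves the claim, with $N$ equal to $c_0$ times the constant of that lemma.
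\end{proof}

We return to the weak solution $u$ of \eqref{DP}. For $\eps\in(0,1)$ define on $\R^{n+1}$
$$
g=|Du|^2\chi_Q,\qquad f=|\bF|^2\chi_Q,\qquad h=g+\kappa f,\qquad\text{where }\kappa=\eps^{-2}(1+d/R)^{n+2}.
$$
The next lemma is the scale-invariant form of the previous two.

\begin{lem}\label{scaled}
There is $N_1=N_1(n,L,\nu)$, and for each $\eps\in(0,1)$ there is $\delta=\delta(\eps,n,L,\nu)>0$, with the following property. If $(\ba,\Omega)$ is $(\delta,R)$-vanishing of codimension $1$, $z\in\R^{n+1}$, $\lambda>0$ and $\M h(z)\le\lambda$, then
$$
\int_{\E_r(z)}(g-N_1\lambda)_+\le c\,\eps^2\lambda\,r^{n+2}\qquad\text{for all }r>0.
$$
\end{lem}

\begin{proof}
We may assume that $\E_r(z)$ meets $Q$, so that $Q\subset\E_{r+d}(z)$. If $r>R/120$, then \eqref{L2} suffices:
$$
\int_Qg\le\nu^{-2}\int_Qf\le c\,\kappa^{-1}\lambda(r+d)^{n+2}\le c\,\eps^2\lambda\,r^{n+2}.
$$

Let $r\le R/120$ and $\delta\le1/120$. Extend $u$ and $\bF$ by zero for $t\le0$ and for $x\notin\Omega$. The equation then holds in $\Omega\times(-\infty,T)$. Write $z=(x_*,t_*)$, choose $y\in\Omega$ with $|y-x_*|<r$, and put $\tau=\min\{t_*+r^2,T\}$. Then $(y,\tau)\in Q$ and
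$$
\E_r(z)\cap Q\subset\{|x-y|<2r\}\times(\tau-2r^2,\tau].
$$
Use the coordinates that Definition~\ref{def} provides for the point $(y,\tau)$ and the radius $40r$. In case (i) put $\ell=10r$; then $\C'_{3\ell}\subset\Omega$. In case (ii) put $\ell=30r$ and move the origin by $120r\delta\le r$ in the negative $x_1$-direction. Then $|y|\le40\sqrt2\,r+r<58r$, and \eqref{reif} gives
$$
\C'_{3\ell}\cap\{x_1>8\ell\delta\}\subset\C'_{3\ell}\cap\Omega\subset\{x_1>0\}.
$$
In both cases $\E_r(z)\cap Q\subset K_{2\ell}$ up to a null set. Moreover $K_{3\ell}$ lies in the cylinder of Definition~\ref{def} and in $\E_{c(n)r}(z)$, and it contains no times later than $T$. Hence, with $\oa$ the average from that definition and $c_1=c_1(n)$,
$$
\int_{K_{3\ell}}|\ba-\oa|^2\le c_1\delta^2\ell^{n+2},\qquad
\int_{K_{3\ell}}\big(|Du|^2+\eps^{-2}|\bF|^2\big)\le c_1\lambda\,\ell^{n+2}.
$$
So, for $\delta$ small in terms of $\eps,n,L,\nu$, the functions
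$$
\frac{u(\ell x,\ell^2t)}{\ell\sqrt{c_1\lambda}},\qquad\frac{\bF(\ell x,\ell^2t)}{\sqrt{c_1\lambda}},\qquad\ba(\ell x,\ell^2t),\qquad\oa(\ell x_1)
$$
satisfy the hypotheses of Lemma~\ref{flat} in case (i), and those of Lemma~\ref{rough}, with the domain $\ell^{-1}\Omega$, in case (ii). Let $N$ be the larger of the constants in these lemmas. Scaling back,
$$
\int_{K_{2\ell}}\big(|Du|-N\sqrt{c_1\lambda}\big)_+^2\le c\,\eps^2\lambda\,\ell^{n+2}.
$$
Since $(b^2-2m^2)_+\le2(b-m)_+^2$ for $b,m\ge0$, the claim holds with $N_1=2c_1N^2$.
\end{proof}

The rest of the argument does not involve the equation or the shape of $\Omega$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=p/2$ and $\Lambda=N_1+2^{n+2}$. Constants may now depend also on $p$ and on the bound for $[\omega]_q$. Let $\eps\in(0,1)$, to be fixed below, and take $\delta$ from Lemma~\ref{scaled}. We claim that
\begin{equation}\label{good}
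\omega(\{\M g>\Lambda\lambda\})\le c\,\eps^{2\sigma}\omega(\{\M h>\lambda\})\qquad\text{for all }\lambda>0.
\end{equation}
Call these two subsets of $\R^{n+1}$ respectively $\CC$ and $\DD$. Then $\CC\subset\DD$, and $\DD$ is open and bounded because $h$ is integrable and has bounded support.

Let $z\notin\DD$, $r>0$ and $\psi=(g-N_1\lambda)_+\chi_{\E_{2r}(z)}$. Consider the mean of $g$ over a ball $\E_s(z')$ with $z'\in\E_r(z)$. If $s\ge r$, the ball lies in $\E_{2s}(z)$ and the mean is at most $2^{n+2}\lambda$. If $s<r$, the ball lies in $\E_{2r}(z)$ and the mean is at most $N_1\lambda+\M\psi(z')$. Thus $\CC\cap\E_r(z)\subset\{\M\psi>\lambda\}$, and \eqref{weak} and Lemma~\ref{scaled} give
\begin{equation}\label{dens}
|\CC\cap\E_r(z)|\le c\,\eps^2r^{n+2}\qquad\text{for all }z\notin\DD,\ r>0.
\end{equation}
Now apply the Vitali lemma to the balls centered in $\DD$ whose radius is the $\rho$-distance from the center to the complement of $\DD$. We get disjoint balls $\E_{r_i}(z_i)\subset\DD$ such that the balls $\E_{5r_i}(z_i)$ cover $\DD$. Each of the latter lies in a ball of radius $6r_i$ centered outside $\DD$. By \eqref{dens} and \eqref{Ainf},
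$$
\omega(\CC)\le\sum_i\omega\big(\CC\cap\E_{5r_i}(z_i)\big)\le c\,\eps^{2\sigma}\sum_i\omega\big(\E_{r_i}(z_i)\big)\le c\,\eps^{2\sigma}\omega(\DD),
$$
which is \eqref{good}.

For $k>0$ let $J_k=\|\min\{\M g,k\}\|_{L^q_\omega(\R^{n+1})}$. This number is finite by \eqref{muck}. Indeed, $\min\{\M g,k\}$ is bounded by a multiple of $(1+\rho(z))^{-n-2}$, hence by a multiple of $\M\chi_Q$. Multiply \eqref{good} by $q\lambda^{q-1}$ and integrate over $0<\lambda<k$. Since $\min\{\M h,k\}\le\min\{\M g,k\}+\kappa\M f$, we obtain
$$
J_k\le J_{\Lambda k}\le c\,\Lambda\,\eps^{2\sigma/q}\big(J_k+\kappa\|\M f\|_{L^q_\omega}\big).
$$
Neither $c$ nor $\Lambda$ depends on $\eps$, so we can fix $\eps$ with $c\,\Lambda\,\eps^{2\sigma/q}\le1/2$. This also fixes $\delta$. Then $J_k\le\kappa\|\M f\|_{L^q_\omega}$ for all $k$. Let $k\to\infty$, and use \eqref{muck} and the inequality $g\le\M g$, valid almost everywhere:
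\[
\|Du\|^2_{L^p_\omega(Q)}=\|g\|_{L^q_\omega}\le c\,\kappa\|f\|_{L^q_\omega}\le c\,(1+d/R)^{n+2}\|\bF\|^2_{L^p_\omega(Q)}.\qedhere
\]
\end{proof}

\section{Gradient estimates in Morrey spaces}\label{sec5}

The Morrey estimate follows exactly as in \cite[Section~5]{BPS}. For $0<\mu<n+2$ put
$$
\|\bF\|^p_{L^{p,\mu}(Q)}=\sup_{z\in Q,\ r>0}r^{-\mu}\int_{Q\cap\E_r(z)}|\bF|^p.
$$

\begin{cor}\label{morrey}
Assume \eqref{ell}, and let $2<p<\infty$ and $0<\mu<n+2$. There is $\delta=\delta(n,L,\nu,p,\mu)>0$ such that, if $(\ba,\Omega)$ is $(\delta,R)$-vanishing of codimension $1$ and $\bF\in L^{p,\mu}(Q)$, the weak solution of \eqref{DP} satisfies
$$
\|Du\|_{L^{p,\mu}(Q)}\le c\|\bF\|_{L^{p,\mu}(Q)},\qquad c=c(n,L,\nu,p,\mu,d/R).
$$
\end{cor}

\begin{proof}
Fix $\gamma$ with $\mu/(n+2)<\gamma<1$. For $z\in Q$ and $r>0$ let $\omega=(\M\chi_{\E_r(z)})^\gamma$. By the theorem of \textsc{Coifman} and \textsc{Rochberg}~\cite{CR}, $[\omega]_{p/2}\le c(n,\gamma)$. Moreover $\omega=1$ on $\E_r(z)$, and $\omega\le c\,2^{-k(n+2)\gamma}$ outside $\E_{2^kr}(z)$ for $k\ge0$. Theorem~\ref{main} gives
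\[
\int_{Q\cap\E_r(z)}|Du|^p\le c\int_Q|\bF|^p\omega\le c\,r^\mu\|\bF\|^p_{L^{p,\mu}(Q)}\sum_{k\ge0}2^{k(\mu-(n+2)\gamma)},
\]
and the series converges.
\end{proof}

\section{Parabolic systems}\label{sec6}

Let $u=(u^1,\dots,u^m)$, and read \eqref{DP} as the system
$$
u^i_t=D_\alpha\big(a^{\alpha\beta}_{ij}D_\beta u^j+f^i_\alpha\big),\qquad i=1,\dots,m,
$$
with summation over repeated indices. In place of \eqref{ell} assume
\begin{equation}\label{sys}
|a^{\alpha\beta}_{ij}|\le L,\qquad a^{\alpha\beta}_{ij}\xi^i_\alpha\xi^j_\beta\ge\nu|\xi|^2\quad\text{for all }\xi\in\R^{m\times n}.
\end{equation}

\begin{thm}
Under \eqref{sys}, Theorem~\ref{main} and Corollary~\ref{morrey} hold for systems, with constants that depend also on $m$.
\end{thm}

\begin{proof}
In Lemma~\ref{lip}, $\overline a^{11}$ is now an $m\times m$ matrix. By \eqref{sys} it has an inverse of operator norm at most $1/\nu$, so $|Dv|\le c|V|$ still holds. All other steps are unchanged, with $mnL$ in place of $nL$.
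\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} S.-S. Byun and D.K. Palagachev, \textit{Weighted $L^p$-estimates for elliptic equations with measurable coefficients in nonsmooth domains}, Potential Anal. \textbf{41} (2014), 51--79; arXiv:1210.6359.

\bibitem{BPS} S.-S. Byun, D.K. Palagachev and L.G. Softova, \textit{Global gradient estimates in weighted Lebesgue spaces for parabolic operators}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 67--83. References are to the preprint arXiv:1309.6199.

\bibitem{BPW} S.-S. Byun, D.K. Palagachev and L. Wang, \textit{Parabolic systems with measurable coefficients in Reifenberg domains}, Int. Math. Res. Not. (2013), no.~13, 3053--3086.

\bibitem{BW} S.-S. Byun and L. Wang, \textit{Parabolic equations in Reifenberg domains}, Arch. Ration. Mech. Anal. \textbf{176} (2005), 271--301.

\bibitem{CP} L.A. Caffarelli and I. Peral, \textit{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

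\bibitem{Ca} A.P. Calder\'on, \textit{Inequalities for the maximal function relative to a metric}, Studia Math. \textbf{57} (1976), 297--306.

\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, \textit{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. \textbf{96} (1986), 81--96.

\bibitem{CR} R.R. Coifman and R. Rochberg, \textit{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{DG} E. De Giorgi, \textit{Sulla convergenza di alcune successioni d'integrali del tipo dell'area}, Rend. Mat. (6) \textbf{8} (1975), 277--294.

\bibitem{D} H. Dong, \textit{Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients}, arXiv:2006.03966.

\bibitem{DK1} H. Dong and D. Kim, \textit{Parabolic and elliptic systems in divergence form with variably partially BMO coefficients}, SIAM J. Math. Anal. \textbf{43} (2011), 1075--1098; arXiv:0902.0390.

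\bibitem{DK2} H. Dong and D. Kim, \textit{Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains}, J. Funct. Anal. \textbf{261} (2011), 3279--3327; arXiv:1102.1489.

\bibitem{DK3} H. Dong and D. Kim, \textit{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130; arXiv:1603.07844.

\bibitem{FR} E.B. Fabes and N.M. Rivi\`ere, \textit{Singular integrals with mixed homogeneity}, Studia Math. \textbf{27} (1966), 19--38.

\bibitem{LN} Y.Y. Li and L. Nirenberg, \textit{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LM} J.-L. Lions and E. Magenes, \textit{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{MP} T. Mengesha and N.C. Phuc, \textit{Weighted and regularity estimates for nonlinear equations on Reifenberg flat domains}, J. Differential Equations \textbf{250} (2011), 2485--2507.

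\bibitem{Mu} B. Muckenhoupt, \textit{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{Ng} Q.-H. Nguyen, \textit{Gradient weighted norm inequalities for very weak solutions of linear parabolic equations with BMO coefficients}, arXiv:1705.07438.

\bibitem{SWW} O. Saari, H.-Y. Wang and Y. Wei, \textit{Sparse gradient bounds for divergence form elliptic equations}, arXiv:2402.16213.

\bibitem{Sh} Z. Shen, \textit{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 173--197.

\bibitem{St} E.M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
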